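\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\def\GL{\op{GL}}
\def\SL{\op{SL}}
\def\PGL{\op{PGL}}
\def\supp{\op{supp}}
\def\rank{\op{rank}}
\def\tr{\op{tr}}
\def\im{\op{im}}
\def\Hom{\op{Hom}}
\def\F{\mathbf{F}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Pirr{P_{\mathrm{irr}}}
\def\frakC{\mathfrak{C}}
\def\calA{\mathcal{A}}
\def\cent{\mathcal{C}}

\begin{document}

\title[Random generation of $\SL(n,q)$]{The sharp asymptotic for random generation of the special linear group, without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, without the classification of finite simple groups, that two random elements fail to generate $\SL(n,q)$ with probability
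\[
  2(q-1)/(q^n-1)+O(q^{-2(n-2)}),
\]
uniformly for all $n\geq4$ and all $q$. The previous classification-free bound, due to Eberhard and Virchow, had exponent of order $\sqrt n$.

The main step is to show that two random matrices generate an irreducible group not containing $\SL(n,q)$ with probability at most $q^{-An}$, for any $A$, once $n$ is large in terms of $A$ alone.
\end{abstract}

\maketitle

\section{Introduction}

Dixon~\cite{dixon} conjectured that almost all pairs of elements of a large finite simple group generate it, and proved this for alternating groups. The remaining cases were settled by Kantor and Lubotzky~\cite{KL} and by Liebeck and Shalev~\cite{LS}, using the classification of finite simple groups (CFSG).

Eberhard and Virchow~\cite{EV} gave a CFSG-free proof for $\SL(n,q)$. They bounded the probability of failure by
\begin{equation}\label{EV}
  e^{-c\sqrt n\log q}+e^{-(2-o(1))\sqrt{n\log n\log q}},
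\end{equation}
and noted that their method does not reach the true asymptotic, which is known from CFSG~\cite[Theorem~3.3]{K92}. Eberhard~\cite{E} has since given a CFSG-free proof of the full asymptotic expansion for alternating groups. For linear groups, Eberhard and Jezernik~\cite{EJ} obtained exponential bounds by allowing more generators: $e^{-cn}$ for three generators, if $q$ is prime and $\log q<cn/\log^2n$, and $q^{-cn}$ for $q^C$ generators. For two generators and unbounded $n$ we know of no CFSG-free improvement on \eqref{EV}.

In this paper we obtain the true asymptotic without CFSG, with no restriction on the relative size of $n$ and $q$.

\begin{theorem}\label{main}
Let $n\geq4$ and let $x,y\in\SL(n,q)$ be random. Then
\[
  \P(\langle x,y\rangle\neq\SL(n,q))=2\,\frac{q-1}{q^n-1}+O(q^{-2(n-2)}),
\]
with an absolute implied constant.
\end{theorem}

The main term comes from invariant lines and hyperplanes. (It is quoted in \cite{EV} as $2q^{-n}$, but the factor $q-1$ is needed.) The error term has the size of the contribution from invariant planes. For $n\leq3$ the subgroups of $\SL(n,q)$ were listed long before CFSG.

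Call a pair $x,y\in\GL(n,q)$ \emph{exceptional} if $\langle x,y\rangle$ is irreducible and does not contain $\SL(n,q)$, and let $\Pirr(n,q)$ be the proportion of exceptional pairs. Our second theorem shows that, to every order in $q^{-n}$, reducibility is the only obstruction to generation.

\begin{theorem}\label{irr}
For every $A>0$ there is an $n_0$ such that
\[
  \Pirr(n,q)\leq q^{-An}\qquad\text{for all $n\geq n_0$ and all $q$.}
\]
Moreover there are absolute constants $c,C_1>0$ such that, for large $n$,
\[
  \Pirr(n,q)\leq
  \begin{cases}
    \exp(-cn\sqrt{\log n\log q})&\text{if }q\leq n^c,\\
    q^{-cn^2}&\text{if }q\geq n^{C_1}.
  \end{cases}
\]
\end{theorem}

Here is an outline of the proof. In Section~\ref{sec:local} we show that an irreducible group contains $\SL(n,q)$ as soon as the stabilizer of each $r$-dimensional subspace induces a large group on it. As in \cite{EV}, the group theory needed is a theorem of Cameron and Kantor. In Section~\ref{sec:trace} we verify this condition by the trace method, with failure probability $q^{-crn}$, provided that the first $q^{Cr^2}$ powers of $x$ have no large eigenspace.

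For small $q$ that proviso almost always holds. For larger $q$ it fails too often: a random $x$ is diagonalizable over a large field $\F_q$ with probability about $1/n!$. When $q$ is polynomial in $n$ we therefore replace $x$ by one of the elements $yx^i$. The argument of \cite{EV}, following \cite{BBS}, uses the approximate pairwise independence of these elements. We need the following substitute for $k$-wise independence, which is proved in Section~\ref{sec:classes}.

\begin{theorem}\label{classes}
For all $A,\delta>0$ there is a $k$ such that the following holds when $n$ and $q$ are both sufficiently large. If $\frakC\subset\GL(n,q)$ is a union of at most $q^{(1-\delta)n}$ conjugacy classes and $x,y\in\GL(n,q)$ are random, then
\[
  \P(yx,yx^2,\dots,yx^k\in\frakC)\leq q^{-An}.
\]
\end{theorem}

When $q$ exceeds a fixed power of $n$ we use the polynomial method instead (Section~\ref{sec:large}). The theorem of Larsen and Pink~\cite{LP}, which is also CFSG-free, is used only for bounded $n$.

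With CFSG one has $\Pirr(n,q)\leq q^{-cn^2}$ for large $n$ and every $q$. We reach this only for $q\geq n^{C_1}$. For small fields the bottleneck is the chance that $x$ has small order.

\subsection{Notation}

Random choices are uniform and independent. We write $V=\F_q^n$, $M_n$ for the algebra of $n\times n$ matrices, and $\cent(g)$ for the centralizer of $g$ in $M_n$. The \emph{support} of $g\in M_n$ is
\[
  \supp g=\min_{\lambda\in\overline\F_q}\rank(g-\lambda).
\]
The letter $c$ denotes a positive constant that may change from line to line. Throughout, $\epsilon=10^{-4}$ and $C_0=12/\epsilon$.

We use the following standard facts freely. A random linear map $\F_q^a\to\F_q^b$ with $a\leq b$ is injective with probability more than $1/4$. The group $\GL(n,q)$ has at most $q^n$ conjugacy classes, and at most $2^n$ of them share a characteristic polynomial. A proportion at least $2^{-n}$ of $\cent(g)$ is invertible, and $\dim\cent(g)\leq n(n-\supp g)$. We also need a well-known consequence of B\'ezout's theorem.

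\begin{lemma}\label{bezout}
Let $Z\subset\overline\F_q^{\,m}$ be the zero set of a family of polynomials of degree at most $d$, where $d\geq1$. There are at most $d^\kappa q^{m-\kappa}$ points of $Z\cap\F_q^m$ at which $Z$ has local codimension at least $\kappa$.
\end{lemma}

\begin{proof}
Take $\kappa$ generic linear combinations of the polynomials. Any component of their zero set of codimension less than $\kappa$ lies in $Z$. So our points lie on components of codimension $\kappa$, and these have total degree at most $d^\kappa$. An irreducible variety of dimension $j$ and degree $e$ has at most $eq^j$ points in $\F_q^m$, by slicing along a nonconstant coordinate and induction.
\end{proof}

\section{A local test for \texorpdfstring{$\SL(n,q)$}{SL(n,q)}}\label{sec:local}

For $H\leq\GL(V)$ and a subspace $U$ of $V$ or $V^*$, let $H^U\leq\GL(U)$ be the group induced on $U$ by its stabilizer in $H$. We use the following case of \cite[Theorem~I]{CK}, whose proof is CFSG-free.

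\begin{theorem}[Cameron--Kantor]\label{CK}
If $n\geq5$ and $H\leq\GL(n,q)$ is $2$-transitive on one-dimensional subspaces, then $H\geq\SL(n,q)$.
\end{theorem}

\begin{theorem}\label{local}
There is an absolute constant $r_0$ with the following property. Let $r_0\leq r\leq n$, and let $H\leq\GL(V)$ be irreducible. If $[\GL(U):H^U]\leq q^{r^2/100}$ for every $r$-dimensional subspace $U$ of $V$ and of $V^*$, then $H\geq\SL(V)$.
\end{theorem}

\begin{proof}
Put $a=\lfloor r/4\rfloor$ and $Q=q^{r/20}$, and let $j\in\{1,2\}$. Call an $H$-orbit $O\subset V^j$ \emph{wide} if it contains tuples $\omega_1,\dots,\omega_a$ whose $ja$ entries are linearly independent. We claim that the density $\mu$ of a wide orbit exceeds $1/2$.

Let $U_1$ be the span of those entries, let $b=r-ja\geq r/2$, and let $E=(\F_q^b)^j$. Let $\iota:\F_q^b\to V$ be a random linear map. With probability more than $1/4$ it is injective modulo $U_1$. In that case put $U=U_1\oplus\im\iota$. The automorphisms of $U$ that fix $\im\iota$ pointwise and send each $\omega_i$ to $\omega_i+\iota z_i$, with $z_i\in E$, form a group isomorphic to $E^a$. Its intersection with $H^U$ has index at most $q^{r^2/100}\leq Q^a$. Considering the $a$ projections, we find that
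\begin{equation}\label{coset}
  \omega_i+\iota T\subset O\quad\text{for some $i$ and some subgroup $T\leq E$ of index at most $Q$.}
\end{equation}

First let $j=1$. By irreducibility every orbit of nonzero vectors is wide. Since $\iota z$ is uniform for $z\neq0$, averaging \eqref{coset} gives $a(\mu+q^{-b})\geq1/(4Q)$, so $\mu\geq1/(2rQ)$. The same holds in $V^*$. Hence, for either $j$, every nonzero element of $(V^*)^j$ has an orbit of size at least $q^n/(2rQ)$.

For a real function $f$ on a finite abelian group write
\[
  \Lambda(f)=\E_{z,z',z''}f(z)f(z+z')f(z+z'')f(z+z'+z'')=\sum|\widehat f\,|^4 .
\]
Take $f=1_O-\mu$ on $V^j$. Its Fourier transform is $H$-invariant and vanishes at zero, so Parseval's identity gives $\Lambda(f)\leq\max|\widehat f\,|^2\leq2rQq^{-n}$.

Now put $f_{i,\iota}(z)=f(\omega_i+\iota z)$ for $z\in E$. Under \eqref{coset} the mean of $f_{i,\iota}$ on $T$ is $1-\mu$. This mean is a sum of at most $Q$ Fourier coefficients, so $\Lambda(f_{i,\iota})\geq((1-\mu)/Q)^4$. On the other hand, the $3j$ entries of random $z,z',z''\in E$ are linearly independent except with probability at most $q^{6-b}$, and independent vectors have independent uniform images under $\iota$. Therefore
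\[
  \frac14\Bigl(\frac{1-\mu}Q\Bigr)^4\leq\sum_i\E_\iota\Lambda(f_{i,\iota})\leq a\bigl(2rQq^{-n}+q^{6-r/2}\bigr).
\]
For large $r$ this forces $\mu>1/2$, as claimed.

There is thus at most one wide orbit for each $j$. In particular $H$ is transitive on nonzero vectors. So a random $H$-translate of a plane meets a given subspace of dimension at most $r/2$ nontrivially with probability at most $q^{2+r/2}/(q^n-1)<1$. It follows that every orbit of linearly independent pairs is wide. Hence there is only one, and Theorem~\ref{CK} applies.
\end{proof}

The case $r=n$ gives a weak form of a theorem of Kantor~\cite{K79}.

\begin{corollary}\label{order}
If $n\geq r_0$ and $(x,y)$ is exceptional then $|\langle x,y\rangle|\leq q^{0.99n^2}$.
\end{corollary}

\section{Using the trace method}\label{sec:trace}

\begin{theorem}\label{trace}
Let $n$ be large and $r_0\leq r\leq\sqrt n$. Suppose $\calA\subset\GL(n,q)$ has at least $q^{C_0r^2}$ elements, and that $\supp(a^{-1}b)\geq(1-\epsilon)n$ for all distinct $a,b\in\calA$. For random $y\in\GL(n,q)$, the probability that $\langle\calA,y\rangle$ is irreducible and does not contain $\SL(n,q)$ is at most $q^{-rn/1000}$.
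\end{theorem}

We reveal $y$ one vector at a time and count coincidences, as Eberhard and Jezernik~\cite{EJ} do following Broder and Shamir~\cite{BS}. As in \cite{E}, it helps to use quotients of two positive words. To get beyond $q^{-n}$ we first project away the representations of $\GL(r,q)$ of small level (cf.~\cite{GLT}), which makes the leading terms cancel exactly.

\subsection{A character that detects failure}

Let $\Gamma=\GL(r,q)$ and $t=\lfloor r/200\rfloor$. Consider the irreducible representations of $\Gamma$ in which the pointwise stabilizer of a $t$-dimensional subspace fixes no nonzero vector. Let $e=\sum_\gamma e(\gamma)\gamma\in\C[\Gamma]$ be the sum of their central idempotents. Then $|e(\gamma)|\leq1$, and
\begin{equation}\label{cancel}
  \sum_\gamma e(\gamma)\pi(\gamma)=0
\end{equation}
for any function $\pi$ that is left-invariant under the pointwise stabilizer of a subspace of dimension at most $t$.

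Let $\mathcal X$ be the set of injective linear maps $\F_q^r\to V$, with $\GL(V)$ acting on the left and $\Gamma$ on the right. The unitary $\GL(V)$-module $W=\C[\mathcal X]e$ has dimension at most $q^{rn}$ and character
\begin{equation}\label{psi}
  \psi(g)=\sum_\gamma e(\gamma)\,|\{z\in\mathcal X:gz\gamma=z\}|.
\end{equation}

\begin{lemma}\label{detect}
If $[\GL(U):H^U]>q^{r^2/100}$ for some $r$-dimensional $U\leq V$, then $H$ fixes a nonzero vector of $W$.
\end{lemma}

\begin{proof}
The irreducible representations killed by $e$ all occur in a permutation representation of degree at most $q^{rt}$. So $\C[\Gamma](1-e)$ has dimension at most $q^{2rt}\leq q^{r^2/100}$, and $e$ kills no transitive permutation module of larger degree. The $H$-invariants of $\C[\mathcal X]$ form the permutation module of $\Gamma$ on $H\backslash\mathcal X$. If $\im z=U$, the $\Gamma$-orbit of $Hz$ has size $[\GL(U):H^U]$.
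\end{proof}

\subsection{Closed trajectories}

\begin{lemma}\label{pencil}
Let $a,b\in\GL(n,q)$, and let $P,P'$ be $j\times j'$ matrices. The linear map $X\mapsto aXP-bXP'$ on $n\times j$ matrices has rank at least
\[
  \supp(a^{-1}b)\max(\rank P,\rank P').
\]
\end{lemma}

\begin{proof}
By symmetry assume $P$ has the larger rank. Passing to submatrices and changing basis, we may assume that $P$ is the identity. Triangularize $P'$ over $\overline\F_q$. The map becomes block triangular, with diagonal blocks of the form $a-\lambda b$.
\end{proof}

\begin{lemma}\label{word}
In the setting of Theorem~\ref{trace}, let
\[
  w=a_my\cdots a_1ya_0,\qquad w'=b_my\cdots b_1yb_0\qquad(a_j,b_j\in\calA),
\]
where $1\leq m\leq\epsilon n/(2r)$, $a_0\neq b_0$ and $a_m\neq b_m$. Then $|\E_y\psi(w^{-1}w')|\leq q^{-rn/500}$.
\end{lemma}

\begin{proof}
Let $z\in\mathcal X$ be random. By \eqref{psi},
\begin{equation}\label{expect}
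  \E_y\psi(w^{-1}w')=|\mathcal X|\sum_\gamma e(\gamma)\,\P(wz=w'z\gamma).
\end{equation}
We keep track of two maps $u,u'\in\mathcal X$ and the subspace $D$ on which $y$ has been revealed. Initially $u=a_0z$, $u'=b_0z$ and $D=0$. A \emph{move} reveals $y$ on $\im u$ and replaces $u$ by $a_jyu$, where $a_j$ is the next letter of $w$, or does the same for $u'$ and $w'$. We stop after $m-1$ moves of each kind, when $wz=a_myu$ and $w'z=b_myu'$. At each stage define the \emph{defect}
\[
  f=2r-\dim\bigl((D+\im u+\im u')/D\bigr).
\]

If the initial defect is $s$, then $a_0zP=b_0zP'$ for some $r\times s$ matrices $P,P'$, which have rank $s$ because $z$ is injective. By Lemma~\ref{pencil} this has probability at most $4q^{2rs-(1-\epsilon)ns}\leq4q^{-(1-2\epsilon)ns}$.

Consider a move on $u$. Let $D^+=D+\im u$ and $\kappa=\dim D^+/D$. Choose $\kappa$ vectors $v\in\im u$ that are independent modulo $D$, and reveal the vectors $a_jyv$ in turn. Say there is a \emph{coincidence} when one of them lies in the span of $D^+$, $\im u'$ and its predecessors in this move. That span has dimension at most $2rm\leq\epsilon n$, and $yv$ is uniform outside a proper subspace. So a coincidence has conditional probability at most $2q^{-(1-\epsilon)n}$. Since $(D^++\im u')/D^+$ has dimension $2r-f-\kappa$, the move raises the defect by at most the number of coincidences.

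Fewer than $n$ vectors are revealed in all. Given $z$, the probability of at least $s$ coincidences is therefore at most $(2nq^{-(1-\epsilon)n})^s\leq q^{-(1-2\epsilon)ns}$. Hence
\begin{equation}\label{defect}
  \P(\text{the final defect is }f)\leq4(r+1)q^{-(1-2\epsilon)nf}.
\end{equation}

Now condition on everything revealed, and let $\pi(\gamma)$ be the conditional probability that $a_myu=b_myu'\gamma$. The subspace
\[
  F=\{(\xi,\xi')\in\F_q^r\oplus\F_q^r:u\xi+u'\xi'\in D\}
\]
has dimension $f$. The linear map $(yu,yu'):\F_q^{2r}\to V$ is uniform among those that have the known restriction to $F$ and induce an injection $\F_q^{2r}/F\to V/yD$. This has two consequences.

First, suppose $\gamma_0\in\Gamma$ fixes the second projection of $F$ pointwise. Then $(yu,yu'\gamma_0)$ has the same distribution as $(yu,yu')$, so $\pi(\gamma_0\gamma)=\pi(\gamma)$. By \eqref{cancel}, the outcomes with $f\leq t$ contribute nothing to \eqref{expect}.

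Second, at the cost of a factor $4$ we may ignore the injectivity condition. Then $(yu,yu')$ is a constant plus $(XP,XP')$, where $X$ is a random matrix and $(P\ P')$ is a fixed matrix with kernel $F$. One of $P,P'$ has rank at least $r-f/2$, so Lemma~\ref{pencil} gives $\pi(\gamma)\leq4q^{-(1-\epsilon)n(r-f/2)}$.

Combining these facts with \eqref{expect} and \eqref{defect}, we get
\[
  |\E_y\psi(w^{-1}w')|\leq16(r+1)q^{rn+r^2}\sum_{r/200<f\leq2r}q^{-(1-2\epsilon)n(r+f/2)}.
\]
As $(1-2\epsilon)(1+1/400)>1.0022$ and $r\leq\sqrt n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trace}]
Let $\ell=\lfloor\epsilon n/(2r)\rfloor$, and let $w,w'$ be independent words $a_\ell y\cdots a_1ya_0$ with random letters from $\calA$. They differ in at most one letter with probability at most $(\ell+1)|\calA|^{-\ell}\leq q^{-2rn}$. Otherwise $w^{-1}w'$ is conjugate to a word covered by Lemma~\ref{word}. Thus
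\[
  \E_y\E_{w,w'}\psi(w^{-1}w')\leq q^{-rn}+q^{-rn/500}.
\]
The inner expectation is the squared Hilbert--Schmidt norm of the operator $\E_w w$ on $W$. It is nonnegative, and it is at least $1$ if $H=\langle\calA,y\rangle$ fixes a nonzero vector. By Lemma~\ref{detect}, the hypothesis of Theorem~\ref{local} fails in $V$ with probability at most $2q^{-rn/500}$. Taking inverse transposes gives the same bound for $V^*$.
\end{proof}

\subsection{Separated elements}

Call $x\in\GL(n,q)$ \emph{$r$-separated} if $\supp x^j\geq(1-\epsilon)n$ for all $1\leq j<q^{C_0r^2}$. Applying Theorem~\ref{trace} to the powers of $x$ gives, for large $n$ and $r_0\leq r\leq\sqrt n$,
\begin{equation}\label{separated}
  \P(\text{$(x,y)$ is exceptional and $x$ is $r$-separated})\leq q^{-rn/1000}.
\end{equation}
If $x$ is not $r$-separated then one of these powers $x^j$ has a $\mu$-eigenspace of dimension more than $\epsilon n$. The same holds for each Galois conjugate of $\mu$, so $\mu$ has degree less than $1/\epsilon$ over $\F_q$. Both of the next lemmas start from this observation. The first is a variant of \cite[Section~4]{EJ}.

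\begin{lemma}\label{smallq}
If $n$ is large and $q^{C_0r^2}\leq\sqrt n$, then a random $x$ fails to be $r$-separated with probability at most $q^{-cn^{3/2}}$.
\end{lemma}

\begin{proof}
Failure implies that $\dim\ker F(x)>\epsilon n$ for one of at most $\sqrt n\,q^{1/\epsilon}$ monic polynomials $F\in\F_q[T]$ of degree $d\leq\sqrt n/\epsilon$. Fix $F$, let $s=\lfloor\epsilon n/(8d)\rfloor$, and take random $v_1,\dots,v_s\in V$. For each $i$ in turn reveal $v_i,xv_i,\dots,x^dv_i$. If $F(x)v_i=0$ then one of these lies in the span of the vectors before it, a space of dimension at most $\epsilon n/4$. Until that happens each term is uniform, or uniform outside a proper subspace. So $F(x)v_i=0$ has conditional probability at most $2(d+1)q^{-(1-\epsilon/4)n}\leq q^{-(1-\epsilon/2)n}$. Hence $\E\,q^{-s\rank F(x)}\leq q^{-(1-\epsilon/2)ns}$, and Markov's inequality gives $\P(\dim\ker F(x)>\epsilon n)\leq q^{-\epsilon ns/2}$.
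\end{proof}

\begin{lemma}\label{mediumq}
Fix $r$ and $B\geq1$. There is a $\delta>0$ such that, if $n$ and $q$ are sufficiently large and $q\leq n^B$, the elements that are not $r$-separated form at most $q^{(1-\delta)n}$ conjugacy classes.
\end{lemma}

\begin{proof}
Let $K=C_0r^2+1/\epsilon$. Such an element has $s>\epsilon n$ eigenvalues, counted with multiplicity, satisfying $\lambda^J=1$ for some $J\leq q^K$. The polynomial $T^J-1$ has at most $q^{\min(d,K)}$ irreducible factors of degree $d$. Put $\theta=q^{1/(2KB)}$ and $z=\theta/q$, so that $\theta^K\leq\sqrt n$ and $z\leq1/2$. The number of monic polynomials of degree $s$ built from these factors is at most
\[
  z^{-s}\prod_{d\geq1}(1-z^d)^{-q^{\min(d,K)}}\leq(q/\theta)^se^{2(K+1)\sqrt n}.
\]
Summing over $J$, $s$ and the rest of the characteristic polynomial, we obtain at most $q^Kn2^ne^{2(K+1)\sqrt n}q^n\theta^{-\epsilon n}$ classes. So $\delta=\epsilon/(4KB)$ works.
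\end{proof}

\section{The conjugacy classes of \texorpdfstring{$yx^i$}{y x\^{}i}}\label{sec:classes}

In this section we prove Theorem~\ref{classes}. Fix $k\geq2$ and write $g_i=yx^i$ for $1\leq i\leq k$. Constants may depend on $k$, and both $n$ and $q$ are large in terms of $k$.

The conormal space to the class of $g_i$ is $\cent(g_i)$. So the $k$ conditions ought to be nearly independent unless there are many linear relations between these centralizers. Put $\gamma=1/(144k^5)$, and call a pair $x,y\in\GL(n,q)$ \emph{degenerate} if there are matrices $s_i$ over $\F_q$ with
\begin{equation}\label{degenerate}
  s_i\in\cent(g_i),\qquad\max_i\supp s_i\geq\frac n{2k},\qquad\rank(s_1+\dots+s_k)\leq\gamma n.
\end{equation}
We first show that degenerate pairs are very rare. To do so we differentiate \eqref{degenerate}, and then eliminate the unknown matrices $s_i$ by passing to a tensor power.

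\subsection{A linear system}

Choose $a\in\{2k,2k+1\}$ prime to $q$, and let $I,J$ be disjoint sets of size $m=ka\leq3k^2$. Let $\mathcal V=V^{\otimes I}\otimes(V^*)^{\otimes J}$ and $N=\dim\mathcal V$. For $g\in M_n$ and $\nu\in I\cup J$, let $g^{\nu}$ denote $g$ acting on the factor $\nu$. It acts on column vectors from the left if $\nu\in I$, and on row vectors from the right if $\nu\in J$. Consider the system
\begin{equation}\label{system}
  (g_i^\beta-g_i^\alpha)h_i^{\alpha\beta}=g_i^\beta(\sigma_i^\alpha-\sigma_i^\beta),\qquad\sum_{i=1}^kh_i^{\alpha\beta}=0\qquad(\alpha\in I,\ \beta\in J)
\end{equation}
in unknowns $\sigma_i^\nu,h_i^{\alpha\beta}\in\mathcal V$. It has a $kN$-dimensional space of \emph{trivial} solutions, in which $h=0$ and $\sigma_i^\nu$ does not depend on $\nu$. Let $d(x,y)$ be the dimension of the space of all solutions.

\begin{lemma}\label{scalar}
Regard \eqref{system} as a system of scalar equations, with $g_i^\nu=y_\nu x_\nu^i$ for elements $x_\nu,y_\nu$ that are algebraically independent over $\F_q$. Then its solution space has dimension $k$.
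\end{lemma}

\begin{proof}
It suffices to find a specialization with only trivial solutions. Let $\mu_a$ be the group of $a$th roots of unity, and identify each of $I,J$ with $\{1,\dots,k\}\times\mu_a$. Take independent indeterminates $\xi_u,\zeta_v$ and specialize so that
\[
  g_i^\alpha=\omega\xi_u^i\ \text{ for }\alpha=(u,\omega),\qquad g_i^\beta=\omega\zeta_v^i\ \text{ for }\beta=(v,\omega).
\]
Then $\sigma$ determines $h$. The group $\mu_a$ acts on solutions by translating all the $\omega$'s. So the solution space is spanned by solutions of the form
\[
  \sigma_i^\alpha=c_{iu}(g_i^\alpha)^e,\qquad\sigma_i^\beta=c'_{iv}(g_i^\beta)^e,\qquad|e|\leq a/2.
\]
For such a solution and any $u,v$, the rational function
\[
  \sum_{i=1}^k\frac{c_{iu}(T\xi_u^i)^e-c'_{iv}\zeta_v^{ie}}{1-T(\xi_u/\zeta_v)^i}
\]
vanishes for all $T\in\mu_a$. Its numerator has degree at most $|e|+k-1<a$, so it vanishes identically. The residue at $T=(\zeta_v/\xi_u)^i$ shows that $c_{iu}=c'_{iv}$, so these have a common value $c_i$. If $e=0$ the solution is trivial. Otherwise the leading term at $T=0$ gives $\sum_ic_i\zeta_v^{ie}=0$ for all $v$ (if $e>0$) or $\sum_ic_i\xi_u^{ie}=0$ for all $u$ (if $e<0$). By Vandermonde's determinant, all $c_i$ vanish.
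\end{proof}

The next lemma is concentration of measure for the rank metric. It is proved by the usual spectral argument (cf.~\cite{CFM}).

\begin{lemma}\label{concentration}
Let $S,S'$ be sets of $n\times2n$ matrices over $\F_q$, of densities $\mu,\mu'$. If $\rank(X-X')>s$ for all $X\in S$ and $X'\in S'$, where $s$ is a positive integer, then $\mu\mu'\leq16q^{-s(s+1)}$.
\end{lemma}

\begin{proof}
Let $R$ be the operator that averages over translation by $u\phi$, for a random column $u$ and row $\phi$. Its eigenvalue on an additive character of rank $j$ is $q^{-j}$. Let $F(T)=\prod_{j=1}^s(T-q^{-j})/(1-q^{-j})$. Then $F(1)=1$ and $|F(q^{-j})|\leq4q^{-s(s+1)/2}$ for all $j\geq1$. Since $F$ has degree $s$,
\[
  0=\langle F(R)1_S,1_{S'}\rangle\geq\mu\mu'-4q^{-s(s+1)/2}\sqrt{\mu\mu'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{nullity}
We have $\P\bigl(d(x,y)\geq(k+\frac1{4k})N\bigr)\leq q^{-cn^2}$.
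\end{lemma}

\begin{proof}
At the cost of a factor $16$, let $x,y$ range over all of $M_n$. If $x,y$ are diagonal with indeterminate entries, \eqref{system} splits into $N$ scalar systems, one for each basis tensor. All but $O(N/n)$ basis tensors have distinct indices, and Lemma~\ref{scalar} applies to these. So the generic value $d_0$ of $d(x,y)$ is at most $kN+O(N/n)$.

Take a largest minor of the matrix of \eqref{system} that is not identically zero. It is a polynomial of degree $O(N)$, and it vanishes to order at least $d(x,y)-d_0$ at $(x,y)$. By the Schwartz--Zippel lemma with multiplicities~\cite{DKSS}, the mean order of vanishing of a nonzero polynomial over $\F_q$ is at most its degree divided by $q$. Hence $\E(d(x,y)-d_0)=O(N/q)$, and so $d(x,y)\leq(k+\frac1{8k})N$ for at least half of all pairs.

A rank-one change in the matrix $(x\ y)$ changes each $g_i$ by a matrix of rank $O(1)$, and so changes $d(x,y)$ by $O(N/n)$. Now apply Lemma~\ref{concentration} with $s=\lfloor cn\rfloor$.
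\end{proof}

\subsection{Degenerate pairs}

\begin{lemma}\label{rare}
A random pair is degenerate with probability at most $q^{-cn^2}$.
\end{lemma}

\begin{proof}
Each $g_i$ is uniform, so $\P(\dim\cent(g_i)\geq j)\leq(2q)^nq^{-j}$. Using Lemma~\ref{nullity} as well, we may restrict to pairs with
\begin{equation}\label{typical}
  \sum_i\dim\cent(g_i)\leq\gamma n^2,\qquad d(x,y)<(k+\tfrac1{4k})N.
\end{equation}
Suppose the $s_i$ satisfy \eqref{degenerate}. Let $\mathcal E$ be the space of $X\in M_n$ for which there are $h_i\in M_n$ with
\[
  h_ig_i-g_ih_i=(s_iX-Xs_i)g_i,\qquad\sum_ih_i=0.
\]
We claim that $\dim\mathcal E\leq(1-4\gamma)n^2$.

Suppose not. For $\alpha\in I$ and $\beta\in J$, identify the product of the factors $\alpha,\beta$ with $M_n$, and let $\mathcal E^{\alpha\beta}\leq\mathcal V$ be the tensor product of $\mathcal E$ with the other factors. The intersection of all the $\mathcal E^{\alpha\beta}$ has codimension at most $4\gamma m^2N\leq N/(4k)$. For $\xi$ in this intersection, $\sigma_i^\nu=s_i^\nu\xi$ extends to a solution of \eqref{system}. This solution can be trivial only if $\xi$ lies in the kernel of every $s_i^\alpha-s_i^\beta$. That kernel has dimension $N\dim\cent(s_i)/n^2$, so for some $i$ it has codimension at least $N/(2k)$. Hence $d(x,y)\geq kN+N/(4k)$, contrary to \eqref{typical}. This proves the claim.

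Now fix $x$, and consider the variety of tuples $(y,s_1,\dots,s_k,P,Q)$ defined by the quadratic equations
\[
  s_iyx^i=yx^is_i,\qquad s_1+\dots+s_k=PQ,
\]
where $P$ is $n\times\lfloor\gamma n\rfloor$ and $Q$ is $\lfloor\gamma n\rfloor\times n$. Take a point satisfying \eqref{degenerate} and \eqref{typical}, and a tangent vector there with $\dot P=\dot Q=0$. Then $\dot yy^{-1}\in\mathcal E$, as we see by taking $h_i=-\dot s_i$, and $\dot y$ determines each $\dot s_i$ modulo $\cent(g_i)$. So the whole tangent space has dimension at most
\[
  2\gamma n^2+(1-4\gamma)n^2+\gamma n^2=(1-\gamma)n^2.
\]
By Lemma~\ref{bezout} there are at most $2^{(k+3)n^2}q^{(1-\gamma)n^2}$ such points over $\F_q$. Since $q$ is large, this is enough.
\end{proof}

\subsection{Equations for a conjugacy class}

\begin{lemma}\label{equations}
Let $g\in M_n$, and let $d_1\mid\dots\mid d_n$ be the invariant factors of $T-g$. Consider the polynomial equations in $X\in M_n$ asserting that $d_1\cdots d_j$ divides every $j\times j$ minor of $T-X$, for each $j$. They hold on the conjugacy class of $g$, and:
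\begin{enumerate}
\item on any coset of $\Hom(V,U)$, where $U\leq V$, they have degree at most $\dim U$;
\item if $\dot g$ solves their linearization at $g$, then $\tr(s\dot g)=0$ for all $s\in\cent(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations are linear in the coefficients of the minors. All minors of order greater than $\dim U$ vanish on $\Hom(V,U)$, and this gives (1).

For (2), write $P(T-g)Q=\Delta=\op{diag}(d_1,\dots,d_n)$ with $P,Q\in\GL_n(\F_q[T])$, and put $E=P\dot gQ$. The derivative in direction $E$ of each $j\times j$ minor at $\Delta$ is divisible by $d_1\cdots d_j$. The leading principal minors show that $\sum_{i\leq j}E_{ii}/d_i$ is a polynomial for every $j$, so $d_j\mid E_{jj}$. For $l>j$, the minor with rows $1,\dots,j$ and columns $1,\dots,j-1,l$ shows that $d_j\mid E_{jl}$, and likewise $d_j\mid E_{lj}$. Hence $E\in\Delta M_n[T]+M_n[T]\Delta$, and so
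\[
  \dot g=(T-g)Y+Y'(T-g)\qquad\text{for some }Y,Y'\in M_n[T].
\]
If $s\in\cent(g)$, the functional $\sum_jY_jT^j\mapsto\sum_j\tr(sg^jY_j)$ kills both terms on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
Take $k\geq\max(2,(A+2)/\delta)$. Decompose $V$ into primary cyclic modules for $g_i$. This identifies $V$ with the regular module of an $n$-dimensional subalgebra $L_i\leq\cent(g_i)$, which is a product of rings $\F_q[T]/(f^e)$ with $f$ irreducible. In particular $L_i$ has at most $2^n$ ideals. If $s\in L_i$ has support less than $n/(2k)$, then for some $\lambda\in\F_q$ the element $s-\lambda$ generates an ideal of dimension less than $n/(2k)$. The number of such $s$ is therefore at most
\begin{equation}\label{few}
  2^nq^{1+n/(2k)}\leq q^{n/k}.
\end{equation}

Say that $U\leq V$ \emph{suits} $(x,y)$ if every element of $L_1+\dots+L_k$ that kills $U$ has rank at most $\gamma n$. Let $b=\lceil(k+1)/\gamma\rceil$. The span of $b$ random vectors suits a given pair with probability at least $1-q^{kn-\gamma nb}\geq1/2$. So we can fix a subspace $U$, of dimension at most $b$, that suits at least half of the nondegenerate pairs with $g_1,\dots,g_k\in\frakC$.

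Fix also $x$, a coset of $\Hom(V,U)$ for $y$ to range over, and a conjugacy class for each $g_i$. Lemma~\ref{equations} gives equations of degree at most $b$ on this coset. Let $y$ be a point of the coset such that the $g_i$ lie in the chosen classes and $(x,y)$ is nondegenerate and suited by $U$. A tangent vector $\dot y$ gives $\dot g_i=\dot yy^{-1}g_i$. Applying Lemma~\ref{equations}(2) to $g_i^{-1}L_i$, we get
\[
  \tr(s\dot yy^{-1})=0\qquad(s\in L_1+\dots+L_k).
\]
On $\Hom(V,U)$ these conditions have rank $kn-\dim R$, where
\[
  R=\{(s_i)\in L_1\times\dots\times L_k:(s_1+\dots+s_k)U=0\}.
\]
Since $U$ suits the nondegenerate pair $(x,y)$, all entries of all elements of $R$ have support less than $n/(2k)$. So $\dim R\leq n$ by \eqref{few}. By Lemma~\ref{bezout}, such points $y$ make up a proportion at most $(b/q)^{(k-1)n}$ of the coset.

Summing over the choices of classes and using Lemma~\ref{rare}, we conclude that
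\[
  \P(g_1,\dots,g_k\in\frakC)\leq q^{-cn^2}+32\,q^{(1-\delta)kn}(b/q)^{(k-1)n}.
\]
This is at most $q^{-An}$ when $n$ and $q$ are large.
\end{proof}

\section{Large fields}\label{sec:large}

For large $q$ we trap the exceptional pairs in a variety of moderate degree and large codimension. B\'ezout's theorem is applied to varieties of representations in a similar spirit in \cite{KoL}. We write $\SL_n$ for the algebraic group, and put
\[
  \kappa_n=(n+1)(n-2)/2.
\]

A pair that is irreducible but not absolutely irreducible lies in a conjugate of $\GL(n/d,q^d)$ for some $d\geq2$. Such pairs therefore have density at most
\begin{equation}\label{extension}
  \sum_{d\mid n,\ d\geq2}[\GL(n,q):\GL(n/d,q^d)]^{-1}\leq4nq^{-n^2/2}.
\end{equation}

\begin{lemma}\label{dense}
Let $n\geq4$, and let $Z\subset\SL_n\times\SL_n$ be an irreducible subvariety over $\overline\F_q$. Suppose the generic point of $Z$ generates a subgroup that is absolutely irreducible but not Zariski dense. Then $Z$ has codimension at least $\kappa_n$.
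\end{lemma}

\begin{proof}
Let $L$ be the Zariski closure of that subgroup, over an algebraic closure of the function field of $Z$. If $L$ is finite then it is conjugate to a subgroup $K$ of $\SL_n(\overline\F_q)$. Otherwise $L^\circ$ is nontrivial, and it acts semisimply by Clifford's theorem, so it is reductive. Connected reductive groups and their irreducible representations are defined over $\overline\F_q$. So some conjugate of $L^\circ$ is defined over $\overline\F_q$, and we let $K$ be its normalizer.

In both cases $K$ is a proper closed subgroup, defined over $\overline\F_q$ and acting irreducibly, and $Z$ lies in the closure of the union of the conjugates of $K\times K$. Thus $\dim Z\leq n^2-1+\dim K$.

It remains to recall that $\dim K\leq n(n+1)/2$. If $K^\circ$ acts reducibly then it is block diagonal with equal blocks, so $\dim K\leq n^2/2$. If it acts irreducibly but is not simple then it preserves a tensor decomposition, so $\dim K\leq n^2/4+2$. If it is simple, the bound follows from the smallest degrees of representations of simple algebraic groups~\cite{Lubeck}.
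\end{proof}

\begin{theorem}\label{largeq}
There are absolute constants $c>0$ and $C_1\geq1$ such that $\Pirr(n,q)\leq q^{-cn^2}$ whenever $n$ is large and $q\geq n^{C_1}$.
\end{theorem}

\begin{proof}
Let $D=\lceil q^{0.995}\rceil$. The space of forms of degree $D$ on $M_n$ has dimension at least $(D/n^2)^{n^2-1}\geq q^{0.993n^2}$. There are at most $q^{2n^2}$ groups $H$ generated by exceptional pairs. By Corollary~\ref{order}, the sets $H^{1000}$ contain at most $q^{992n^2}$ tuples in all. So there is a nonzero polynomial $F(X_1,\dots,X_{1000})$, homogeneous of degree $D$ in each matrix variable, that vanishes on every $H^{1000}$.

Let $\ell=n^{O(1)}\log D$ be as in Theorem~\ref{escape} in the appendix. Consider the polynomials $F(w_1(x,y),\dots,w_{1000}(x,y))$, where the $w_j$ range over words of length at most $\ell$ and inverses are replaced by adjugates. They vanish on all exceptional pairs. Their degree is at most $1000Dn\ell$, which is at most $q^{0.999}$ if $C_1$ is large.

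Let $Z\subset M_n^2$ be a component of their common zero set that contains an absolutely irreducible invertible pair. Suppose $Z$ has codimension less than $\kappa_n$. Rescale the two matrices of its generic point to have determinant $1$. This lowers the transcendence degree by at most $2$, so by Lemma~\ref{dense} the rescaled matrices generate a dense subgroup of $\SL_n$. Applying Theorem~\ref{escape} to one variable at a time, we find that $F$ vanishes on $\SL_n^{1000}$. By homogeneity $F=0$, a contradiction.

So Lemma~\ref{bezout} bounds the density of absolutely irreducible exceptional pairs by $16q^{-\kappa_n/1000}$. The other exceptional pairs are covered by \eqref{extension}.
\end{proof}

\section{Putting the ranges together}

\begin{proof}[Proof of Theorem~\ref{irr}]
The bound for $q\geq n^{C_1}$ is Theorem~\ref{largeq}. If $q\leq n^c$ with $c$ small, take $r=\lfloor\sqrt{(\log_qn)/(2C_0)}\rfloor\geq r_0$. Then \eqref{separated} and Lemma~\ref{smallq} give
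\begin{equation}\label{smallbound}
  \Pirr(n,q)\leq q^{-rn/1000}+q^{-cn^{3/2}},
\end{equation}
which is of the required form.

Now let $A$ be given, fix $r=\max(r_0,\lceil1000(A+1)\rceil)$, and let $n$ be large. If $q^{C_0r^2}\leq\sqrt n$ then \eqref{smallbound} holds for this $r$ and we are done. If $q\geq n^{C_1}$ we use Theorem~\ref{largeq}.

In the remaining range $q$ tends to infinity with $n$. Let $\frakC$ be the set of elements that are not $r$-separated. By Lemma~\ref{mediumq} and Theorem~\ref{classes} there is a $k=k(A)$ such that one of $yx,\dots,yx^k$ is $r$-separated, except with probability at most $q^{-(A+1)n}$. Each pair $(yx^i,x)$ is uniform and generates $\langle x,y\rangle$. So \eqref{separated} gives $\Pirr(n,q)\leq(k+1)q^{-(A+1)n}\leq q^{-An}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N_j\geq q^{j(n-j)}$ be the number of $j$-dimensional subspaces of $V$. The expected number of them fixed by both $x$ and $y$ is $1/N_j$. So the dimensions $2\leq j\leq n-2$ contribute $O(q^{-2(n-2)})$ in total, while the expected number of invariant lines and hyperplanes is $2(q-1)/(q^n-1)$. The ordered pairs of distinct lines or hyperplanes fall into boundedly many orbits, each of size at least $q^{2n-3}$. So the expected number of invariant such pairs is $O(q^{-2n+3})$. By the Bonferroni inequalities,
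\[
  \P(\langle x,y\rangle\text{ is reducible})=2\,\frac{q-1}{q^n-1}+O(q^{-2(n-2)}).
\]

It remains to show that a pair in $\SL(n,q)$ is exceptional with probability $O(q^{-2(n-2)})$. This probability is at most $q^2\Pirr(n,q)$, so Theorem~\ref{irr} with $A=2$ deals with all but finitely many $n$. We may therefore fix $n\geq4$, let constants depend on $n$, and by \eqref{extension} consider only absolutely irreducible pairs.

By Larsen and Pink~\cite[Theorems~0.5 and~0.6]{LP}, there is a constructible family of proper closed subgroups of $\PGL_n$, defined over $\mathbf Z$, with the following property. Every finite subgroup of $\PGL_n(\overline\F_q)$ either lies in a member of the family, or lies between the fixed group of a Frobenius map and the derived subgroup of that group.

The absolutely irreducible pairs in $\SL_n$ whose images lie in a member of the family form a constructible set, of complexity bounded independently of $q$. It has codimension at least $\kappa_n$ by Lemma~\ref{dense}. So these pairs contribute $O(q^{-\kappa_n})$, and $\kappa_n\geq2(n-2)$.

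For any other exceptional pair, $\langle x,y\rangle$ has a normal subgroup conjugate over $\overline\F_q$ to $\SL(n,q_0)$ or $\op{SU}(n,q_0)$. Considering traces, we see that $\F_{q_0}\subsetneq\F_q$ or $\F_{q_0^2}\subset\F_q$ respectively. By the Noether--Deuring theorem the conjugating matrix may be taken in $\GL(n,q)$. For each $q_0$ there are $O((q/q_0)^{n^2-1})$ such subgroups, and each has a normalizer of order $O(q_0^{n^2-1})$ in $\SL(n,q)$. These pairs therefore contribute $O(\sum_{q_0}(q_0/q)^{n^2-1})=O(q^{-(n^2-1)/2})$, which is again small enough.
\end{proof}

\appendix

\section{Escape from hypersurfaces}

Let $\Omega$ be an algebraically closed field of characteristic $p>0$, let $n\geq2$, and suppose $x,y\in\SL_n(\Omega)$ generate a Zariski dense subgroup. Write $B(m)$ for the set of values of words of length at most $m$ in $x^{\pm1},y^{\pm1}$. All implied constants below are absolute.

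\begin{theorem}\label{escape}
For each $D\geq n$ there is an $\ell\leq n^{O(1)}\log D$, depending only on $n$ and $D$, such that every polynomial of degree at most $D$ that vanishes on $B(\ell)$ vanishes on $\SL_n$.
\end{theorem}

The first step is uniform exponential growth~\cite{EMO}. We need polynomial dependence on $n$, so we include a proof. The use of heights to select a place follows Breuillard~\cite{Br}.

\begin{lemma}\label{growth}
There is an $L=n^{O(1)}$ such that $|B(jL)|\geq2^j$ for all $j$.
\end{lemma}

\begin{proof}
In a module of dimension at most $n^2$, the span of the $B(m)$-translates of a vector stabilizes by $m=n^2$. In particular $M_n$ has a basis $u_1,\dots,u_{n^2}\in B(n^2)$. Using the trace form, the matrices of left multiplication by $x^{\pm1},y^{\pm1}$ in this basis are found by solving linear equations whose coefficients are traces of elements of $B(2n^2+1)$. As $\langle x,y\rangle$ is infinite, one of these traces, say $t$, is transcendental over $\F_p$. Hence $\Omega=\overline{k(t)}$ for some algebraically closed subfield $k$ not containing $t$.

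Let $h(a)=\sum_v\log^+|a|_v$ be the Weil height on $\overline{k(t)}$. All the absolute values here are ultrametric. We have $h(a^j)=|j|h(a)$ and $h(ab)\leq h(a)+h(b)$. A polynomial of degree $d$ over $k$ in $a_1,a_2,\dots$ has height at most $d\sum h(a_i)$. A root of a monic polynomial has height at most the sum of the heights of the coefficients.

Choose $g\in B(2n^2+1)$ maximizing $h_0=h(\tr g)>0$, and call a quantity \emph{small} if its height is at most $n^{O(1)}h_0$. For matrices of size $n^{O(1)}$, smallness is preserved by a bounded number of the following operations: multiplying $n^{O(1)}$ matrices, taking eigenvalues, and solving linear systems by Cramer's rule.

Thus the structure constants of $M_n$ in the basis $(u_i)$ are small. Since $k$ is infinite, some $k$-linear combination $\theta$ of the $u_i$ has $n$ distinct eigenvalues. An eigenspace of right multiplication by $\theta$ is a left ideal isomorphic to $\Omega^n$, and it has a basis with small coordinates. So after conjugation we may assume that $x^{\pm1},y^{\pm1}$ have small entries.

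The eigenvalues of $g$ satisfy $\lambda_i^n=\prod_j(\lambda_i/\lambda_j)$ and $h_0\leq\sum h(\lambda_i)$. So two of them, $\lambda$ and $\mu$, satisfy $h(\lambda/\mu)\geq h_0/n$. Choose nonzero linear forms $\phi,\psi$ with small coefficients such that $\phi g=\lambda\phi$ and $\psi g=\mu\psi$. They are independent, so the $\SL_n$-translates of $\phi\psi$ span all quadratic forms. By density there is a set $S\subset B(n^2)$ of size at most $n^2$, and there are small $c_{iu}$, such that
\[
  z_i^2=\sum_{u\in S}c_{iu}\,\phi(uz)\psi(uz)\qquad(1\leq i\leq n).
\]

Work in a finite extension $K$ of $k(t)$ containing all these data. Let $R_v$ be the maximum of $1$ and the $v$-adic absolute values of the $c_{iu}$ and of the coefficients of $\phi u,\psi u$ for $u\in S$. Then $\sum_v\log R_v\leq n^{O(1)}h_0$. So there are a place $v$ and a positive integer $e\leq n^{O(1)}$ with $|\lambda/\mu|_v^e>R_v^6$. Let
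\[
  \Sigma=\{z\in K^n:\psi(z)\neq0,\ R_v^{-3}\leq|\phi(z)/\psi(z)|_v\leq R_v^3\}.
\]
The sets $g^{ej}\Sigma$, for $j\geq0$, are disjoint. If $\max|z_i|_v=1$, then $|\phi(uz)\psi(uz)|_v\geq1/R_v$ for some $u\in S$. Both factors are at most $R_v$, so $uz\in\Sigma$.

Consequently, for any finite $Y\subset K^n\setminus\{0\}$, some $u\in S$ has $|uY\cap\Sigma|\geq|Y|/n^2$. The sets $g^{ej}uY$ with $0\leq j<2n^2$ then cover at least $2|Y|$ vectors. Thus $|B(L)Y|\geq2|Y|$ for some $L=n^{O(1)}$, and the lemma follows by iteration.
\end{proof}

The second step is a zero estimate in the manner of \cite{MW}.

\begin{proof}[Proof of Theorem~\ref{escape}]
Let $X_m$ be the common zero set of the polynomials of degree at most $D$ that vanish on $B(m)$. Since $D\geq n$ we have $X_m\subset\SL_n$. Left and right translations preserve degree, so $X_mX_{m'}\subset X_{m+m'}$. By B\'ezout's theorem $X_m$ has at most $D^{n^2}$ isolated points. By Lemma~\ref{growth} there is an $m\leq n^{O(1)}\log D$ with $|B(m)|>D^{n^2}$. So some point of $B(m)$ is not isolated in $X_m$, and $X_{2m}$ contains an irreducible curve $Y$ through $1$.

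The curves $uYu^{-1}$ with $u\in B(j)$ generate a closed connected subgroup. These subgroups increase with $j$, and so stabilize by $j=n^2$. The limit is normalized by the dense group $\langle x,y\rangle$, so it is $\SL_n$. Hence any proper irreducible closed subvariety of $\SL_n$ gains dimension when it is multiplied by a suitable $uYu^{-1}$ with $u\in B(n^2)$. So some product of at most $n^2$ of these curves is dense, and $X_\ell=\SL_n$ for $\ell=n^2(2m+2n^2)$.
\end{proof}

\end{document}
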